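# Shadowing of infinite non-transversal heteroclinic chains in lattices, with optimal speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delshams and Zgliczyński proved that finite non-transversal heteroclinic chains can be shadowed in a class of complex lattices which generalizes the toy model of the cubic Schrödinger equation. We strengthen this in three ways. For finite chains we remove the sign symmetry in the Hamiltonian case, weaken it in the general case, and replace the equality of the exponents by an inequality. An example shows that some condition on the exponents is needed. For translation invariant nearest-neighbour Hamiltonians, including the original toy model, we shadow *infinite* chains in $\ell^2$ with prescribed passage times. For the same systems we show that the shortest time needed to follow $n$ sites closely is asymptotically $n\log n/(2\lambda)$, where $\lambda$ is the saddle exponent.

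**Keywords:** shadowing, non-transversal heteroclinic chain, infinite lattice, transfer time

**MSC:** 37C50, 37J40, 37K60

## 1 Introduction and main results

This paper concerns *toy model systems* (TMS). These are lattices of complex modes with one periodic orbit at each site, in which consecutive periodic orbits are joined by non-transversal heteroclinic connections. The first TMS was introduced by Colliander, Keel, Staffilani, Takaoka and Tao [CK], who shadowed its finite chains to obtain growth of Sobolev norms for the cubic Schrödinger equation (NLS). Guardia and Kaloshin [GK] found orbits which cross $n$ sites in time $O(n^2)$; see also [GHP]. This is the best bound we know of.

Delshams, Simon and Zgliczyński [DSZ] explained these results by a mechanism of dropping dimensions. Delshams and Zgliczyński [DZ] turned it into a theorem for general TMS, Hamiltonian or not, using covering relations and the normal form of [DZ2]. All these results concern finite chains.

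Unbounded Sobolev orbits are known for the resonant system [Ha] and, recently, for the cubic NLS itself [Ch]. They combine infinitely many finite transfers of ever smaller mass, and do not follow one infinite chain. Energy transfer along paths in infinite lattices is obtained in [GG] with transversal connections. The travelling waves of the toy model computed numerically in [P+] have a non-vanishing background. We know of no earlier construction of a finite-mass orbit following the whole infinite chain of a TMS.

Our mechanism is the following. When the bulk of the mass crosses a connection, it absorbs a small mode ahead and leaves a small mode behind. The normalized size $u_j$ of the latter is in general squared at each step, which is why the estimates of [DZ] deteriorate with $n$. The idea of keeping $u_j$ bounded by a cancellation is due to [GK]. We show from conservation of energy that $u_j\mapsto u_{j+1}$ is close to a fixed quadratic map, and we choose the incoming modes so that this map has a superattracting fixed point. All estimates then become uniform in $n$.

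The orbits are found from boundary value problems, in the spirit of the methods of Shilnikov and Lin [Li]. In the proof of Theorem 1, the hierarchy of sizes and the choice $y_+=0$ come from [CK, DZ].

### 1.1 Toy model systems

Let $b=(b_k)_{k\in\mathcal L}$, where $\mathcal L\subset\mathbb Z$ is an interval, and set $b_k=0$ outside $\mathcal L$. Write $I_k=|b_k|^2$ and $M=\sum I_k$. Let $W_k=\{b_k=0\}$, let $V_{j,k}$ be the plane of the modes $j,k$, and let $\mathbb T_j$ be the unit circle of the mode $j$.

Our equations $\dot b=f(b)$ are phase invariant, $f(e^{i\theta}b)=e^{i\theta}f(b)$, and we work modulo the common phase. Then $\mathbb T_j$ is an equilibrium, $V_{j,k}\cap\{M=1\}$ is a two-sphere, and $\operatorname{dist}(b,b')=\min_\theta\|b-e^{i\theta}b'\|_{\ell^2}$. A Hamiltonian $H$ gives $f_k=-2i\,\partial H/\partial\bar b_k$.

Let $\Gamma_j\subset V_{j,j+1}$ be a heteroclinic orbit from $\mathbb T_j$ to $\mathbb T_{j+1}$. An orbit *$\varepsilon$-shadows $\mathbb T_1\to\dots\to\mathbb T_n$ in time $t_*$* if it starts within $\varepsilon$ of $\mathbb T_1$, is within $\varepsilon$ of $\mathbb T_n$ at time $t_*$, and meanwhile stays within $\varepsilon$ of $\Gamma_1\cup\dots\cup\Gamma_{n-1}$.

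### 1.2 Finite chains in general TMS

Let $\mathcal L=\{1,\dots,n\}$ with $n\ge3$. We assume:

- **A1:** $f$ is $C^3$, phase invariant and tangent to $\{M=1\}$.
- **A2:** On $W_k$ we have $f_k=0$, and the real differential $D_{b_k}f_l$ vanishes for $l\ne k$.
- **A3:** $\mathbb T_j$ is a saddle in $V_{j,j\pm1}$, with exponents $\lambda_j^\pm>0>-\mu_j^\pm$, and the connections $\Gamma_j$ exist.
- **A4:** For $|k-j|>1$, $\mathbb T_j$ has non-zero purely imaginary exponents in $V_{j,k}$.
- **A5:** Either $\lambda_j^-=\min(\lambda_j^\pm,\mu_j^\pm)$ for all $1<j<n$, or $\mu_j^+=\min(\lambda_j^\pm,\mu_j^\pm)$ for all $1<j<n$.

**Theorem 1.** *Under **A1–A5**, for every $\varepsilon>0$ some orbit of mass one $\varepsilon$-shadows $\mathbb T_1\to\dots\to\mathbb T_n$.*

**Remark.** Theorem 1 contains both main theorems of [DZ]. There all the saddle exponents equal $\pm\lambda$, and $f$ commutes with each sign change $b_k\mapsto-b_k$, which implies **A2**. For a Hamiltonian field, **A2** follows from the invariance of $W_k$ alone: $D_{b_k}H=0$ on $W_k$, and one differentiates this identity in $\bar b_l$. The same computation is made in [DZ] along the connections.

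### 1.3 Infinite chains in Hamiltonian TMS

Now let
$$H=\sum_k U(I_k)+\sum_k\mathcal V(b_k,b_{k+1}).$$
Subtracting a constant and a multiple of $M$, we take $U(0)=U'(0)=0$. We assume:

- **B1:** $U$ and $\mathcal V$ are real and $C^\infty$. The function $\mathcal V$ is phase invariant and vanishes, with its first derivatives, when either argument is zero.
- **B2:** For $m$ near $1$, the two single-mode orbits in $V_{j,j+1}\cap\{M=m\}$ are saddles with common exponents $\pm\lambda(m)$. For $m=1$ there is a connection $\Gamma_j(t)$. We take the $\Gamma_j$ to be translates of each other and write $\lambda=\lambda(1)$.
- **B3:** $\omega:=U'(1)\ne0$.

Hypothesis **B3** says that the far modes are elliptic. Equality of the exponents at $m=1$ extends to nearby $m$ if $H$ is homogeneous or $\mathcal V$ is symmetric.

**Theorem 2.** *Assume **B1–B3**. For every $\varepsilon>0$ there is $\kappa>0$ with the following property. Let $(t_j)_{j\in\mathbb Z}$ be increasing, with gaps $T_j=t_j-t_{j-1}$ satisfying*
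$$\sum_{j\in\mathbb Z}e^{-2\lambda T_j}\le\kappa,\qquad \sup_j|T_{j+1}^2-T_j^2|\le\kappa.\tag{1}$$
*Let $\mathcal L$ be $\mathbb Z$, a half-line, or a finite interval with at least three sites. Then there are a solution $b(t)\in\ell^2(\mathcal L)$ and a Lipschitz time change $\vartheta$, with $|\vartheta'-1|\le\varepsilon$, such that*
$$\operatorname{dist}\big(b(\vartheta(t)),\Gamma_j(t-t_j)\big)\le\varepsilon\qquad\text{for }\ j,j+1\in\mathcal L,\quad -\tfrac34T_j\le t-t_j\le\tfrac34T_{j+1}.\tag{2}$$
*If $\mathcal L$ is finite or $H$ is homogeneous, $b$ can be taken of mass exactly one.*

**Theorem 3.** *Assume **B1–B3** and let $\eta>0$.*

1. *For every $\varepsilon>0$ and all large $n$, some orbit of mass one $\varepsilon$-shadows $\mathbb T_1\to\dots\to\mathbb T_n$ in time at most $\frac{1+\eta}{2\lambda}\,n\log n$.*
2. *There are $\varepsilon_0,C>0$, independent of $n$, such that every orbit which $\varepsilon_0$-shadows this chain, on any lattice containing it, takes time at least $\frac{1-\eta}{2\lambda}\,n\log n-Cn$.*

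**Remark.** The proof of part 1 also gives a single orbit on $\mathbb Z$ whose bulk is at site $(1+O(\varepsilon))\,2\lambda t/\log t$ for large $t$. By part 2 this rate is optimal. We make no claim about infinite chains in non-Hamiltonian or long-range TMS, nor about the NLS itself.

Section 2 gives examples. Section 3 describes the dynamics in and near the invariant planes. Section 4 sets up the boundary value problem for Theorem 2, and Section 5 contains the enclosures. The theorems are proved in Section 6.

## 2 Some concrete examples

### 2.1 The toy model of the NLS and its variants

The model of [CK, GK] has $U(I)=I^2/4$ and $\mathcal V(a,b)=-\operatorname{Re}(\bar a^2b^2)$. It satisfies **B1–B3** with $\lambda(m)=\sqrt3\,m$ and $\omega=1/2$. Its optimal transfer time is therefore asymptotic to $n\log n/(2\sqrt3)$.

Adding a small multiple of $\operatorname{Re}(\bar a^3b^3)$ to $\mathcal V$ destroys the sign symmetry. It changes neither the exponents nor the energies of the saddles, so the connection persists as a level curve. All three theorems still apply.

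For $H=\frac14\sum I_k^2-\sum a_k\operatorname{Re}(\bar b_k^2b_{k+1}^2)$ with $a_k>1/2$, the exponents in $V_{k,k+1}$ are $\pm\sqrt{4a_k^2-1}$. Theorem 1 applies to every monotone sequence $(a_k)$.

### 2.2 A chain that cannot be shadowed

Take $n=4$, $(a_1,a_2,a_3)=(1,20,1)$ and
$$H=\frac14\sum_{j=1}^3a_j\operatorname{Im}(\bar b_j^2b_{j+1}^2)+\frac12(I_2I_4-I_1I_3+I_1I_4).$$
Put $\phi_j=2\arg(b_{j+1}/b_j)$. The connections lie in $\{\phi_j=0\}$ and the exponents are $\pm a_j/2$. Hypotheses **A1–A4** and the sign symmetry hold, but **A5** fails. With $S=I_1+I_4$, the equations give $|\dot S|\le S$ and
$$\dot\phi_2=20(I_3-I_2)\sin\phi_2+F,\qquad \frac d{dt}\log\frac{I_3}{I_2}=20\cos\phi_2+O(S),$$
where $F=2S+I_1\sin\phi_1-I_4\sin\phi_3\in[S,3S]$.

Suppose an orbit of mass one $\varepsilon$-shadows the chain, with $\varepsilon$ small. Let $t=0$ be a time at which $I_2=I_3$ near the middle of $\Gamma_2$. Then $\phi_2(0)$ is small and $\ell=-\log S(0)$ is finite and large. For $|t|\le\ell/2$ we have $S\le e^{-\ell/2}$, so these times belong to the shadowing interval. The displayed relations keep their form when we change the signs of $t$ and $\phi_2$ and exchange $I_2$ with $I_3$. We may thus assume $\phi_2(0)\ge0$.

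Near $\Gamma_2$, the difference $I_3-I_2$ increases at a rate larger than $1$ while it lies in $[-1/2,1/2]$. Hence $I_3\ge I_2$ on $[0,\ell/2]$, and $I_3-I_2\ge1/2$ on $[1,\ell/2]$. It follows that $\phi_2(1)\ge S(0)/2$, and that afterwards $\dot\phi_2\ge10\sin\phi_2$ until $\phi_2=2\pi/3$. This value is reached by time $\ell/10+O(1)$, and then $\phi_2$ stays in $[2\pi/3,4\pi/3]$ up to time $\ell/2$. At that time
$$\log(I_3/I_2)\le20\cdot\tfrac{\ell}{10}-10\big(\tfrac\ell2-\tfrac\ell{10}\big)+O(1)<0,$$
a contradiction. So **A5** cannot simply be deleted from Theorem 1.

## 3 Phase space in and near the invariant complex planes

### 3.1 Two modes of a general TMS

Under **A1–A2** we can write $f_l(b)=A_l(b)b_l$, where
$$A_l(b)=\int_0^1D_{b_l}f_l(b_1,\dots,rb_l,\dots,b_n)\,dr$$
is a real-linear map of $\mathbb C$, of class $C^2$ in $b$.

**Lemma 4.** *Where $M=1$ and $I_j+I_k\ge1/2$, the ratio $w=b_k/b_j$ satisfies*
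$$\dot w=X_{j,k}(w)+O\Big(|w|\sum_{i\ne j,k}I_i\Big),$$
*where $X_{j,k}$ is the reduced vector field on $V_{j,k}$.*

**Proof.** Let $\hat b$ be the normalized projection of $b$ on $V_{j,k}$. By **A2**, $D_{b_i}A_l=0$ on $W_i$ for $i\ne l$. Taylor's formula gives $A_l(b)-A_l(\hat b)=O(\sum_{i\ne j,k}I_i)$ for $l=j,k$. Insert this in $\dot w/w=(A_kb_k)/b_k-(A_jb_j)/b_j$. ∎

### 3.2 The connection in logarithmic coordinates

From now on, except in Sections 5.1 and 6.1, we assume **B1–B3** and scale time so that $\lambda(1)=1$. On bounded sets,
$$|f_k|\le C|b_k|(I_{k-1}+I_k+I_{k+1}).\tag{3}$$
The bond joining $k$ to $k\pm1$ contributes $O(|b_k|I_{k\pm1})$ to $f_k$. By phase invariance it only exchanges mass between its two ends, at a rate $O(I_kI_{k\pm1})$.

Fix a small compact interval $\mathcal I$ around $1$. In the rest of this section we work at mass $m\in\mathcal I$ and divide the field by $\lambda(m)$, so that the exponents are $\pm1$. All objects depend on $m$, and all estimates are uniform in $m$.

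On $V_{j,j+1}$ put $\zeta=\zeta_j=\log(b_{j+1}/b_j)\in\mathbb C/2\pi i\mathbb Z$. The quotients $f_k/b_k$ are smooth functions of the two moduli and of $\operatorname{Im}\zeta$, up to and including zero moduli. Hence $\dot\zeta=G(\zeta)$, where $G$ and its derivatives in $(\zeta,m)$ are bounded.

The function $h(\zeta)=H-U(m)$ is a first integral which vanishes at both saddles. It is $O(e^{-2|\operatorname{Re}\zeta|})$, and so are its derivatives in $(\zeta,m)$.

Near the saddles use $z=\sqrt m\,e^{\pm\zeta}$, with the sign $+$ at site $j$ and $-$ at site $j+1$. Then
$$\dot z=L_\pm z+O(|z|^2),\qquad h=Q_\pm(z)+O(|z|^3),$$
where $Q_\pm$ is a non-degenerate quadratic first integral of $L_\pm$.

Both saddles lie on $\{h=0\}$ for every $m$, and $dh\ne0$ on $\Gamma_j$. So the connection continues smoothly to a solution $\gamma(s)=\gamma(s;m)$. The flow on a one-dimensional stable or unstable manifold is smoothly linearizable, so near each end $z$ is a smooth function of $(e^{-|s|},m)$. Thus $\partial_m\gamma$ is bounded and
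$$\sqrt m\,e^{\pm\gamma(s)}=e^{-|s|}\big(a_\pm+O(e^{-|s|})\big)\quad(s\to\mp\infty),\qquad L_\pm a_\pm=\pm a_\pm\ne0.\tag{4}$$
In particular $\operatorname{Re}\gamma(s)-s$ is bounded, $|\dot\gamma|\asymp1$, and $|Dh(\gamma(s))|\asymp e^{-2|s|}$. Let $a'_\pm$ be the other eigenvector of $L_\pm$, normalized by $Q_\pm(xa_\pm+ya_\pm')=xy$.

**Lemma 5.** *Let $\dot\zeta=G(\zeta)+R(s)$ on $[s_0,s_1]$, and put*
$$\beta=|h(\zeta(s_0))|+\int_{s_0}^{s_1}e^{-2|s|}|R|\,ds,\qquad \rho=|\zeta(s_0)-\gamma(s_0)|+(1+s_1-s_0)\sup_{[s_0,s_1]}\big(|R|+\beta e^{2|s|}\big).$$
*If $\rho$ is below a constant depending only on $H$, then $|h(\zeta)|\le C\beta$ and $|\zeta-\gamma|\le C\rho$ on $[s_0,s_1]$.*

**Proof.** Argue on the maximal interval on which $|\zeta(s)-\gamma(s)|\le c$, with $c$ small and fixed. There $|\dot h|\le Ce^{-2|s|}|R|$, so $|h|\le C\beta$.

Define $\sigma(s)$ near $s$ by $\langle\zeta-\gamma(\sigma),\dot\gamma(\sigma)\rangle=0$. The vector $\zeta-\gamma(\sigma)$ is parallel to $\nabla h(\gamma(\sigma))$, so Taylor's formula gives $|\zeta-\gamma(\sigma)|\le C\beta e^{2|s|}$. Differentiating the orthogonality relation gives $\dot\sigma=1+O(|\zeta-\gamma(\sigma)|+|R|)$. Hence $|\zeta(s)-\gamma(s)|\le C\rho<c$, and the interval is all of $[s_0,s_1]$. ∎

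### 3.3 The variational equations of the adjacent modes

The modes just ahead of and just behind the plane $V_{j,j+1}$ are described by
$$z_j^+=b_{j+2}\frac{|b_{j+1}|}{b_{j+1}},\qquad z_j^-=b_{j-1}\frac{|b_j|}{b_j}.$$
Write their linearized equations as $\dot z=B_\pm(\zeta)z$. The matrix $B_+$ is the sum of an infinitesimal rotation and a traceless matrix of size $O(I_{j+1})$. It is smooth in the same variables as $G$, and it differs from $L_+$ by $O(I_j)$. The symmetric statements hold for $B_-$. Therefore:

- $B_\pm$ and its derivatives are bounded;
- as $\operatorname{Re}\zeta\to\pm\infty$, $B_\pm-L_\pm$ and its derivatives are $O(e^{-2|\operatorname{Re}\zeta|})$;
- as $\operatorname{Re}\zeta\to\mp\infty$, the symmetric part of $B_\pm$ is $O(e^{-2|\operatorname{Re}\zeta|})$.

Along $\gamma$ there are solutions, smooth in $m$, with
$$\xi_\pm(s)=e^{|s|}\big(a_\pm+O(e^{-|s|})\big),\qquad\eta_\pm(s)=e^{-|s|}\big(a_\pm'+O(e^{-|s|})\big)\qquad(s\to\pm\infty).\tag{5}$$
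Indeed, $g=e^s\eta_+$ is found for large $s$ by contraction from
$$g(s)=a_+'-\int_s^\infty e^{(L_++1)(s-r)}\big(B_+(\gamma(r))-L_+\big)g(r)\,dr.$$
We define $\xi_+$ by $\xi_+(0)\perp\eta_+(0)$ and $\det(\xi_+,\eta_+)=\det(a_+,a_+')$. Its asymptotics follow from variation of constants. The case of the sign $-$ is the same.

As $s\to\mp\infty$, the modulus of each non-zero solution has a non-zero limit. So the fundamental matrices $\Xi_\pm=(\xi_\pm,\eta_\pm)$ satisfy
$$\|\Xi_\pm(s)\|+\|\Xi_\pm(s)^{-1}\|\le C\max(1,e^{\pm s}),\tag{6}$$
and
$$|\xi_\pm(s)+u\eta_\pm(s)|^2\to P_\pm(u)\qquad(s\to\mp\infty),\tag{7}$$
uniformly in $m$ and in bounded real $u$. Each $P_\pm$ is a positive polynomial of degree exactly two, continuous in $m$.

For $s\ge0$ put $N_\pm(s)=Q_\pm(\xi_\pm(\pm s))$. Since $Q_\pm$ is a first integral of $L_\pm$, we have $|N_\pm'|\le C$. Variation of constants gives $|\partial_m\xi_\pm(\pm s)|\le C(1+s)e^s$, hence $|\partial_mN_\pm|\le C(1+s)e^{2s}$. By (5),
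$$Q_\pm\big((x\xi_\pm+u\eta_\pm)(\pm s)\big)=x^2N_\pm(s)+xu\big(1+O(e^{-s})\big)+O(u^2e^{-3s}).\tag{8}$$

### 3.4 Three modes near a periodic orbit

Consider the modes $j-1,j,j+1$ alone, with total mass $m$, in the coordinates $w_\pm=\sqrt m\,b_{j\pm1}/b_j$.

**Lemma 6.** *There are smooth functions $\nu_0(m),\nu_1(m)$ with the following property. If $w_\pm=r_\pm(a_\pm+O(\rho))$ with $0<r_\pm\le\rho$ and $\rho$ small, then*
$$H-U(m)=h(\zeta_{j-1})+h(\zeta_j)+r_-^2r_+^2\big(\nu_0+O(\rho)\big),\qquad \frac d{dt}h(\zeta_j)=r_-^2r_+^2\big(\nu_1+O(\rho)\big).$$

**Proof.** The functions $H-U(m)-h(\zeta_{j-1})-h(\zeta_j)$ and $\frac d{dt}h(\zeta_j)$ are smooth in $(w_-,w_+,m)$. By **B1**, each is both $O(|w_-|^2)$ and $O(|w_+|^2)$. Taylor's formula in each variable writes it as a form of bidegree $(2,2)$ with smooth coefficients. Freeze the coefficients at $w_\pm=0$ and evaluate the form at $(a_-,a_+)$. ∎

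We set
$$N(T)=N_-(T/4)+N_+(T/4)+\nu_0+\nu_1T/2.$$
For $T\ge1$ it satisfies
$$|N|\le CT,\qquad|\partial_TN|\le C,\qquad|\partial_mN|\le CTe^{T/2}.\tag{9}$$

## 4 A boundary value problem with a moving horizon

### 4.1 Choice of the incoming modes

In this subsection $P_\pm$ are taken at $m=1$. The substitution $b_k(t)\mapsto b_{-k}(-t)$ replaces $U$ and $\mathcal V(a,b)$ by $-U$ and $-\mathcal V(b,a)$. It preserves the hypotheses and the conclusion of Theorem 2, and replaces $P_\pm(u)$ by $P_\mp(-u)$. We may therefore assume $\min P_+\le\min P_-$. Then there are real numbers $u_*,v$ with
$$\omega P_-'(u_*)=-1,\qquad P_+(v)=P_-(u_*).\tag{10}$$
We fix them from now on.

### 4.2 The boundary conditions

Let $\mathcal L=\{1,\dots,n\}$ and assume (1). Put
$$\delta_j=e^{-T_j},\qquad p_j=t_{j-1}+T_j/4,\qquad q_j=t_j-T_j/4,\qquad J_j=[p_j,q_{j+1}].$$
Thus $J_j$ is the interval in (2), and $J_{j-1}\cap J_j=[p_j,q_j]$. By (1), every $T_j$ is large and
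$$T_{j+1}-T_j=O(\kappa/T_j),\qquad\delta_{j+1}/\delta_j=1+O(\kappa/T_j).\tag{11}$$

Let $\langle x\rangle$ be the point of $\mathcal I$ nearest to $x$. Let $\chi$ be a smooth cut-off equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. We use the reparametrized equation
$$\dot b=\frac{\chi(M)}{\lambda(\langle I_{j-1}+I_j+I_{j+1}\rangle)}\,f(b),\qquad t_{j-1}\le t<t_j.\tag{12}$$
It conserves $M$, and $|\dot b_k|\le C|b_k|$ everywhere.

Given a *horizon* $\tau\in[p_1,q_n]$, let $m_j$ be the value of $\langle I_{j-1}+I_j+I_{j+1}+I_{j+2}\rangle$ at time $\min(p_j,\tau)$. A *$\tau$-solution* is a solution of (12) on $[p_1,\tau]$, with no vanishing mode, which satisfies the following conditions.

**(a)** At time $p_1$ we have $b_1>0$ and $I_1+I_2=\max(1/2,\,1-\sum_{k\ge3}I_k)$. Moreover, with $m=m_1$, $\zeta_1$ is the point near $\gamma(-3T_1/4)$, on the normal to $\gamma$ there, at which
$$h=\delta_2^2\big(u_*+v+N(T_2)+\omega P_+(v)\big).$$

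**(b)** For $1\le j\le n-2$, at the time $t=\min(p_{j+1},\tau)$,
$$z_j^+(t)=\delta_{j+1}\,(\xi_++v\eta_+)(t-t_j;m_j).$$

By the implicit function theorem, the point in (a) exists, is continuous in $m_1$, and lies within $O(T_1\delta_1^{1/2})$ of $\gamma(-3T_1/4)$.

### 4.3 The topological argument

We use Browder's theorem [Br]: if $B\subset\mathbb R^d$ is a closed ball and $\Psi:[0,1]\times B\to B$ is continuous, then $\{(\tau,Y):\Psi(\tau,Y)=Y\}$ has a connected subset meeting both $\tau=0$ and $\tau=1$.

**Lemma 7.** *There is a connected set of pairs $(\tau,b(p_1))$, each giving a $\tau$-solution, on which $\tau$ takes all values in $[p_1,q_n]$.*

**Proof.** Take as unknowns $Y_j=\log z_j^+(p_1)\in\mathbb C$, for $1\le j\le n-2$. Together with (a), they determine $b(p_1)$ continuously. Let $y_j(t)$ be the continuous logarithm of $z_j^+(t)$ with $y_j(p_1)=Y_j$. Then $|\dot y_j|\le C$.

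Fix a continuous logarithm of the non-vanishing function $\xi_++v\eta_+$ on $\mathbb R\times\mathcal I$. Condition (b) follows from
$$Y_j=\log\delta_{j+1}+\log(\xi_++v\eta_+)(t-t_j;m_j)-\big(y_j(t)-Y_j\big),\qquad t=\min(p_{j+1},\tau).$$
The right-hand side is continuous in $(\tau,Y)$ and bounded. Apply Browder's theorem on a large ball. ∎

## 5 Enclosures of solutions

### 5.1 One passage in a general TMS

Assume **A1–A5**. Reversing time and the order of the sites exchanges the two alternatives in **A5**, so we assume the first.

Multiply $f$ by $\sum_kI_k/\ell_k$, where $\ell_1=\min(\lambda_1^+,\mu_1^+)$ and $\ell_k=\lambda_k^-$ for $k>1$. This preserves the orbits and the hypotheses. At each $\mathbb T_j$ with $j<n$ we now have $\lambda_j^-=1$ and $\mu_j^-,\lambda_j^+,\mu_j^+\ge1$. For $j=1$ the objects with the sign $-$ are absent.

By Hartman's theorem [Har], a $C^2$ planar vector field is $C^1$-conjugate to its linear part near a saddle. With Lemma 4, this gives $C^1$ coordinates $z_\pm=(x_\pm,y_\pm)$, depending only on $b_{j\pm1}/b_j$, in which
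$$\dot x_\pm=\lambda_j^\pm x_\pm+O(|z_\pm|\mathcal E_\pm),\qquad\dot y_\pm=-\mu_j^\pm y_\pm+O(|z_\pm|\mathcal E_\pm).$$
Here $\mathcal E_\pm=|z_\mp|^2+\sum_{|k-j|>1}I_k$ and $|z|=|x|+|y|$. Locally $\Gamma_j$ is the positive $x_+$-axis, and $\Gamma_{j-1}$ lies on the $y_-$-axis.

**Lemma 8.** *Fix a small $\sigma>0$ and any $\alpha\ge1$. Let $T$ be large and $\delta=e^{-T}$. Suppose that at $t=0$*
$$z_+=(\sigma e^{-\lambda_j^+T},0),\quad|y_-|\le\sigma,\quad|x_-|\le T^\alpha\delta^2,\quad|b_k|\le T^\alpha\delta\ \ (|k-j|>1).\tag{13}$$
*Then $x_+(T)\in[\sigma/2,2\sigma]$, and on $[0,T]$*
$$|z_-|\le R(t):=3\sigma e^{-t}+T^{2\alpha+3}\delta^2e^t,\quad|z_+|\le2\sigma e^{\lambda_j^+(t-T)},\quad|b_k|\le T^{\alpha+1}\delta\ \ (|k-j|>1),\tag{14}$$
$$|x_-|\le T^{2\alpha+3}\delta,\qquad|y_+|\le T^{4\alpha+7}\delta e^{-t}.$$
*For $|k-j|>1$, the propagator of $\dot\xi=A_k(b(t))\xi$ and its inverse are bounded on $[0,T]$ independently of $T$.*

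**Proof.** Work on the maximal interval on which (14) holds. There $\int\operatorname{dist}(b,\mathbb T_j)\,dt\le C$. By phase invariance, $\xi/b_j$ solves a linear equation whose matrix differs by $O(\operatorname{dist}(b,\mathbb T_j))$ from the constant elliptic matrix of **A4**. This bounds the propagators and gives $|b_k|\le CT^\alpha\delta$.

By (14),
$$\mathcal E_+\le C\sigma^2e^{-2t}+CT^{4\alpha+6}\delta^2,\qquad\mathcal E_-\le C\sigma^2e^{2(t-T)}+CT^{2\alpha+2}\delta^2.$$
So $\int\mathcal E_\pm\le C\sigma^2$ for large $T$, with $C$ independent of $\sigma$ and $\alpha$. Gronwall's inequality gives $|z_+|\le\sigma e^{C\sigma^2}e^{\lambda_j^+(t-T)}$. Variation of constants gives $x_+(T)=\sigma+O(\sigma^3)$ and
$$|y_+|\le C\delta e^{-t}\int_0^te^{2r}\mathcal E_+\,dr\le CT^{4\alpha+6}\delta e^{-t},$$
$$e^{-t}|x_-|\le T^\alpha\delta^2+C\int_0^te^{-r}R\,\mathcal E_-\,dr\le C(T^{-1}+\sigma^2)T^{2\alpha+3}\delta^2,$$
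$$|y_-|\le\sigma e^{-t}+C\int_0^te^{r-t}R\,\mathcal E_-\,dr\le\sigma e^{-t}+C\sigma^2R(t).$$
The last step uses that $e^rR(r)$ is increasing. For small $\sigma$ and large $T$, the inequalities (14) are therefore strict. Hence they persist up to time $T$. ∎

### 5.2 Uniform enclosures along the whole chain

We return to the setting of Section 4. Let $E_k(t)$ be the continuous positive function which equals $1$ on $[t_{k-1},t_k]$ and whose logarithm has slope
$$-\tfrac1{16}\ \text{ for }t<t_{k-2},\qquad1\ \text{ on }[t_{k-2},t_{k-1}],\qquad-1\ \text{ on }[t_k,t_{k+1}],\qquad\tfrac1{16}\ \text{ for }t>t_{k+1}.$$
In particular $E_k(t_{k-2})=\delta_{k-1}$ and $E_k(t_{k+1})=\delta_{k+1}$.

**Proposition 9.** *For every sufficiently large $K$ there is $\kappa_0>0$, independent of $n$, such that the following holds for $\kappa\le\kappa_0$. If a $\tau$-solution satisfies $|b_k|\le KE_k$ on $[p_1,\tau]$ for all $k$, then it satisfies $|b_k|\le\frac12KE_k$ there.*

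**Proof.** All statements refer to times in $[p_1,\tau]$. Constants $C$ may depend on $H$ and $K$, while $C_0$ depends only on $H$. The symbol $o(1)$ refers to $\kappa\to0$ and is uniform in $j,n,\tau$. For fixed $j$ we write $s=t-t_j$. By (11), we may write $T,\delta$ in error terms for $T_i,\delta_i$ with $i$ near $j$.

*Step 1: the masses.* The assumed enclosure gives, on $J_j$,
$$I_{j-1}+I_{j+2}\le C\delta^2e^{2|s|}\le C\delta^{1/2},\qquad I_{j-2}+I_{j+3}\le C\delta^{7/4}.\tag{15}$$

On $[t_{j-1},t_j]$, the derivative of $\sum_{k\le j-2}I_k$ is $O(I_{j-2}I_{j-1})=O(\delta_j^2e^{-(t-t_{j-1})})$. On passing to the next interval we add the term $I_{j-1}(t_j)\le C\delta_j^2$. The sum starts at zero, so it never exceeds $C\sum_i\delta_i^2$.

The same argument applies backwards in time to $\sum_{k\ge j+2}I_k$. Indeed, if $\tau\in[t_{i-1},t_i]$, then (b) and (6) give $|b_k(\tau)|\le C_0\delta_{k-1}$ for all $k\ge i+2$. Thus
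$$\sum_{|k-j|\ge2}I_k\le C\kappa\qquad\text{on }[t_{j-1},t_j].\tag{16}$$
It follows that $M=1$, that the cut-offs in (12) are inactive, and that $m_j=1+O(\kappa)$ whenever $p_j\le\tau$.

By (15), the mass of the four modes $j-1,\dots,j+2$ changes at a rate $O(\delta^{9/4})$ on $J_j$. So it equals $m_j+O(T\delta^{9/4})$ there. This has two consequences.

- On $J_j$, both $I_j+I_{j+1}$ and the argument of $\lambda$ in (12) equal $m_j+O(\delta^2e^{2|s|})$.
- On $[p_j,q_j]$, the masses $m_{j-1}$, $m_j$ and $I_{j-1}+I_j+I_{j+1}$ differ by $O(\delta^{7/4})$. Also $I_{j\pm1}\le C\delta^{1/2}$ there. Exchanging these masses therefore changes $h$ and $Dh$, at $\zeta_{j-1}$ or $\zeta_j$, by only $O(\delta^{9/4})$.

For the $j$-th connection we use the objects of Section 3 with $m=m_j$, and we write $h_j=h(\zeta_j;m_j)$.

*Step 2: the two leading modes.* By Step 1,
$$\dot\zeta_j=G(\zeta_j)+O(\delta^2e^{2|s|})\qquad\text{on }J_j.$$
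Let $j\ge2$. At time $p_j$, the number $\sqrt{m_{j-1}}\,e^{\zeta_j}$ is $z_{j-1}^+$ times a positive factor $1+O(\delta^{1/2})$. Hence (b), (4), (5) and (8) give
$$\zeta_j(p_j)=\gamma(-3T_j/4)+O(\delta^{1/4}),\qquad h_j(p_j)=\delta_j^2\big(N_+(T_j/4)+v+O(\delta^{1/4})\big).\tag{17}$$
For $j=1$ we use (a) instead. In both cases Lemma 5 applies with $\beta=O(T\delta^2)$ and $\rho=O(\delta^{1/4}+T^2\delta^{1/2})$. We obtain
$$\zeta_j=\gamma(s)+O(\delta^{1/4}),\qquad h_j=O(T\delta^2)\qquad\text{on }J_j.\tag{18}$$
No induction on $j$ is involved, so the constants are uniform.

*Step 3: the adjacent modes.* Define $c^\pm(t)\in\mathbb R^2$ by
$$z_j^+=\delta_{j+1}\Xi_+(s)c^+\ \text{ on }[p_j,p_{j+1}],\qquad z_j^-=\delta_j\Xi_-(s)c^-\ \text{ on }[q_j,q_{j+1}].$$
We have $\dot z_j^+=B_+(\gamma(s))z_j^++O(e_+|z_j^+|)$, where
$$e_+=\delta^{1/4}\min(1,e^{-2s})+|b_{j+2}|+\delta^2e^{2|s|}+\delta^{7/4}.$$
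The four terms come, in order, from (18), from the part nonlinear in $b_{j+2}$, from the deviation of the masses from $m_j$, and from the mode $j+3$.

Since $-3T_j/4\le s\le T_{j+1}/4$, (15) gives $e_+\max(1,e^{2s})\le C\delta^{1/4}$. The mode $z_j^-$ is treated symmetrically. By (6),
$$|\dot c^\pm|\le C\delta^{1/4}|c^\pm|.\tag{19}$$
In particular, (b) yields $c^+=(1,v)+o(1)$.

For $2\le j\le n-1$ write $c^-(q_j)=(x_j,u_j)$. At time $q_j$, $z_j^-$ is $\sqrt{m_j}\,e^{-\zeta_{j-1}}$ times a positive factor $1+O(\delta^{1/2})$. By (18) and (4) it equals $\delta_j^{3/4}(a_-+O(\delta^{1/4}))$. Comparing with (5), we get $x_j=1+O(\delta^{1/4})$ and $u_j=O(\delta^{-1/4})$. Then (8) gives
$$h_{j-1}(q_j)=\delta_j^2\Big(N_-(T_j/4)+u_j\big(1+O(\delta^{1/4})\big)+O(T\delta^{1/4})\Big).$$
The left-hand side is $O(T\delta^2)$ by (18). Hence $u_j=O(T)$, and
$$h_{j-1}(q_j)=\delta_j^2\big(N_-(T_j/4)+u_j+o(1)\big).\tag{20}$$

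*Step 4: the energy balance.* Let $D_j$ be the value at time $q_j$ of
$$H(b_{j-1},b_j,b_{j+1})-U(I_{j-1}+I_j+I_{j+1}),$$
where the modes not listed in $H$ are set to zero.

By (18), Lemma 6 applies on $[p_j,q_j]$ with $r_-=e^{t_{j-1}-t}$, $r_+=e^{t-t_j}$ and $\rho=\delta_j^{1/4}$. Note that $r_-r_+=\delta_j$. The mode $j+2$ and the exchange of masses add only $O(\delta^{9/4})$ to $\dot h_j$. So $\dot h_j=\delta_j^2(\nu_1+O(\delta^{1/4}))$ on this interval, whose length is $T_j/2$. Together with (17), (20) and the first formula of Lemma 6, this gives
$$D_j=\delta_j^2\big(u_j+v+N(T_j;m_j)+o(1)\big),\qquad2\le j\le n-1.\tag{21}$$

Next consider
$$\widehat D=H(b_{j-1},\dots,b_{j+2})-U(I_{j-1}+\dots+I_{j+2}).$$
It is a first integral of these four modes when they are isolated. Its gradient in either end mode is bounded by a constant times the modulus of that mode. On $J_j$ we therefore have
$$\frac{d}{dt}\widehat D=O(I_{j-2}I_{j-1}+I_{j+2}I_{j+3})=O(\delta^{9/4}).$$
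The mode $j+1$ is small at time $q_j$, and the mode $j$ is small at time $q_{j+1}$. Using **B1** and $U'(0)=0$,
$$\widehat D(q_j)=D_j-(\omega+o(1))I_{j+2}(q_j),\qquad\widehat D(q_{j+1})=D_{j+1}-(\omega+o(1))I_{j-1}(q_{j+1}).$$

By (19) and (7), $I_{j+2}(q_j)=\delta_{j+1}^2(P_+(v)+o(1))$. If $|u_j-u_*|\le1$, then also $I_{j-1}(q_{j+1})=\delta_j^2(P_-(u_j)+o(1))$. Here $P_\pm$ may be taken at $m=1$. Thus
$$D_{j+1}=D_j+\omega\delta_j^2\big(P_-(u_j)-P_+(v)+o(1)\big).\tag{22}$$

By (9), (11) and $m_{j+1}-m_j=O(\delta^{7/4})$,
$$\delta_{j+1}^2N(T_{j+1};m_{j+1})=\delta_j^2\big(N(T_j;m_j)+o(1)\big).$$
So the unbounded terms $N$ cancel when (21) is inserted in (22). For $2\le j\le n-2$ we obtain
$$u_{j+1}=u_j+\omega\big(P_-(u_j)-P_+(v)\big)+o(1).$$
By the choice (10), this is
$$u_{j+1}-u_*=\tfrac12\omega P_-''\,(u_j-u_*)^2+o(1).\tag{23}$$

For $j=1$ there is no mode behind. Then $\dot h_1=O(\delta^{9/4})$ on $[p_1,q_1]$, so $D_1=h_1(p_1)+o(\delta^2)$, and (22) holds without the term $P_-$. Condition (a) now gives $u_2=u_*+o(1)$.

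Fix $0<r\le1$ with $|\omega|P_-''r\le1$. For small $\kappa$, induction with (23) shows that $|u_j-u_*|\le r$ for every $2\le j\le n-1$ with $q_j\le\tau$.

*Step 5: the improved enclosure.* For small $\kappa$, Steps 2–4 give $|\zeta_j-\gamma(s)|\le1$ and $|c^\pm|\le C_0$. With $M=1$ and (6), this gives $|b_k|\le C_0E_k$ on each of
$$[p_{k-2},p_{k-1}],\qquad J_{k-1},\qquad J_k,\qquad[q_{k+1},q_{k+2}].$$
These intervals cover $[p_{k-2},q_{k+2}]$. If $\tau<p_{k-2}$, condition (b) gives $|b_k(\tau)|\le C_0E_k(\tau)$ instead.

For $t\le p_{k-2}$ and for $t\ge q_{k+2}$, (16) and the assumed enclosure give $I_{k-1}+I_k+I_{k+1}=o(1)$. By (3), $|\frac d{dt}\log|b_k||\le1/16$ at these times. So $|b_k|/E_k$ does not increase as we move backwards from $\min(p_{k-2},\tau)$ or forwards from $q_{k+2}$.

Hence $|b_k|\le C_0E_k$ at all times, and any $K\ge2C_0$ works. ∎

## 6 Proof of the main theorems

### 6.1 Proof of Theorem 1

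Use the normalization of Section 5.1. Fix $\sigma$ small enough for Lemma 8 and small compared with $\varepsilon$. Choose $L$ so that, for each $j$, the time-$L$ flow sends the arc $x_+\in[\sigma/2,2\sigma]$ of $\Gamma_j$ into the arc $\{x_-=0,\ |y_-|\le\sigma/2\}$ at $\mathbb T_{j+1}$.

Let $T$ be large, $\delta=e^{-T}$ and $\tau_j=(j-1)(T+L)$. Let $\pi_j=O(\delta)$ be the value of $b_{j+1}/b_j$ at which $z_+=(\sigma e^{-\lambda_j^+T},0)$.

For $u=(u_3,\dots,u_n)$ in the polydisc $|u_k|\le T\delta$, start the orbit at
$$b(0)=(1,\pi_1,u_3,\dots,u_n)/\varrho(u),$$
where $\varrho(u)>0$ normalizes the mass. Let $\Phi_k(t)$ be the propagator of $\dot\xi=A_k(b(t))\xi$, so that $b_k(t)=\Phi_k(t)b_k(0)$. The condition $b_k(\tau_{k-1})=\pi_{k-1}b_{k-1}(\tau_{k-1})$ reads
$$u_k=\Psi_k(u):=\varrho(u)\,\Phi_k(\tau_{k-1})^{-1}\big(\pi_{k-1}b_{k-1}(\tau_{k-1})\big).$$
Compose each $\Psi_k$ with the radial retraction onto the disc of radius $T\delta$. By Brouwer's theorem the resulting map has a fixed point $u$.

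We claim that, for each $j<n$, the orbit of this fixed point satisfies (13) at time $\tau_j$, with some $\alpha_j$ independent of $T$, and that $\|\Phi_k(\tau_j)^{-1}\|\le C$ for $k\ge j+2$. This is clear for $j=1$.

Assume the claim for $j$. By Lemma 8, at time $\tau_j+T$ all modes other than $j,j+1$ are at most $T^{\alpha'}\delta$, and $|y_+|\le T^{\alpha'}\delta^2$, for some $\alpha'$. During the next $L$ units of time, these modes and all the propagators change by bounded factors. By Lemma 4 and Gronwall's inequality, the point $[b_j:b_{j+1}]$ follows $\Gamma_j$ with error $O(T^{2\alpha'}\delta^2)$. This proves the three inequalities of (13) at time $\tau_{j+1}$.

We also have $\|\Phi_k(\tau_{j+1})^{-1}\|\le C$ for $k\ge j+2$. If $j+2\le n$, it follows that $|\Psi_{j+2}(u)|\le C\delta<T\delta$. The retraction is then inactive in this component, so $u_{j+2}=\Psi_{j+2}(u)$. This is the equality in (13) at time $\tau_{j+1}$, and the claim is proved.

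During each passage near a periodic orbit, Lemma 8 shows that $x_-$, $y_+$, the far modes and $\min(|z_-|,|z_+|)$ tend to zero uniformly as $T\to\infty$. So the distance from the orbit to the chain tends to zero on $[0,\tau_n]$. The orbit starts within $O(T\delta)$ of $\mathbb T_1$ and ends within $O(\sigma)$ of $\mathbb T_n$. ∎

### 6.2 Proof of Theorem 2

First let $\mathcal L$ be finite. By translation, $\mathcal L=\{1,\dots,n\}$. On the connected set of Lemma 7, consider the continuous function
$$\max_k\ \max_{p_1\le t\le\tau}\frac{|b_k(t)|}{E_k(t)}.$$
When $\tau=p_1$, conditions (a) and (b) bound it by a constant depending only on $H$. Take $K$ larger than twice this constant. By Proposition 9, the function takes no value in $(K/2,K]$. By connectedness it is at most $K/2$ everywhere, in particular at some point with $\tau=q_n$.

The corresponding solution has mass one and satisfies (15), (16) and (18). Since $m_j=1+O(\kappa)$, its distance from $\Gamma_j(t-t_j)$ is $o(1)$ on $J_j$. By (12) it is a solution of $\dot b=f(b)$ composed with a time change $\vartheta$ such that $\vartheta'=1+O(\kappa)$. This proves (2), with $\kappa$ independent of $n$.

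If $\mathcal L$ is infinite, exhaust it by finite intervals and extend the solutions just found by zero. They remain solutions because the $W_k$ are invariant. Normalize the time changes to vanish at one fixed $t_j$.

By (3) and the Arzelà–Ascoli theorem, the time changes and each mode converge locally uniformly along a subsequence. The limit has mass at most one and solves the equations coordinate by coordinate. By (3) it is Lipschitz with values in $\ell^2$, so it is a solution in $\ell^2$. Inequality (2) passes to the limit by Fatou's lemma and compactness of the circle of phases.

The norm of the limit lies in $[1-\varepsilon,1]$. If $H$ is homogeneous, we start from a smaller $\varepsilon$ and rescale the amplitude and time to obtain mass one. ∎

### 6.3 Proof of Theorem 3

*Part 1.* Take
$$\lambda T_j=\tfrac12\log(|j|+J)+\log\log(|j|+J).$$
Then $\sum e^{-2\lambda T_j}=O(1/\log J)$ and $|T_{j+1}^2-T_j^2|=O(J^{-1}\log J)$. So (1) holds for large $J$. Moreover $\sum_{j=1}^nT_j\sim n\log n/(2\lambda)$. Apply Theorem 2 on $\{1,\dots,n\}$ with accuracy smaller than $\min(\varepsilon,\eta)/2$.

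*Part 2.* Let $\lambda=1$. For small $r$ put $\mathcal U_j=\{\sum_{k\ne j}I_k\le r^2\}$. By (4), the chain crosses $\partial\mathcal U_j$ transversally, once inwards along $\Gamma_{j-1}$ and once outwards along $\Gamma_j$.

Choose $\varepsilon_0$ small in terms of $r$. Continuous dependence on initial data is uniform in $j$ and $\mathcal L$. So an $\varepsilon_0$-shadowing orbit visits $\mathcal U_1,\dots,\mathcal U_n$ in this order, during intervals $R_1,\dots,R_n$ separated by transits of duration at most $L(r)$. At the end of $R_{k-1}$ we have $|b_k|\ge r/2$.

We estimate the increase of $\log|b_k|$ from time $0$ to the end of $R_{k-1}$, and sum over $2\le k\le n$. There are three contributions.

- On $R_{k-1}$, the ratio $w=b_k/b_{k-1}$ satisfies $\dot w=L_+w+O(r|w|)$. So $\log|b_k|$ increases by at most $C+(1+Cr)|R_{k-1}|$.
- On $R_j$, the modes $k\ge j+2$ together contribute at most $Cr^2|R_j|$, by (3).
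- On each transit, all modes together contribute at most $CL(r)$, again by (3).

Therefore
$$\sum_{k=2}^n\log\frac1{|b_k(0)|}\le(1+Cr)\,t_*+C(r)\,n.$$
Since $\sum_{k=2}^nI_k(0)\le1$, the inequality of arithmetic and geometric means bounds the left-hand side below by $\frac{n-1}2\log(n-1)$. It remains to take $r$ small in terms of $\eta$. ∎
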